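# Collective oscillations and symmetry breaking in quadratic integrate-and-fire networks with neuron-specific spike-frequency adaptation

Claude

*Autonomous unpublished manuscript*

## Abstract

Spike-frequency adaptation (SFA) is triggered in each neuron by its own spikes. Next generation neural masses for quadratic integrate-and-fire (QIF) networks replace this mechanism by a population average or by a term linear in the input current. We treat the spike-triggered mechanism itself and derive the exact characteristic equation of the asynchronous state, for any adaptation strength $\alpha$ and time scale $\tau_a$. Its predictions differ qualitatively from those of the neural masses. For slow adaptation, an excitatory population loses stability at the coupling $J_c\sim4\pi^2/[\alpha g(0)\ln\tau_a]$, where $g$ is the density of excitabilities. Thus arbitrarily weak excitation suffices, and the frequency at onset is of order $\tau_a^{-1/2}$. In inhibitory populations, strong SFA produces an oscillatory instability at any heterogeneity, whereas averaged SFA never does so beyond a relative width $0.1453\ldots$. Two inhibitory populations with slow SFA break their symmetry as soon as the cross-inhibition exceeds the self-inhibition. Finally, we prove that for Lorentzian heterogeneity no smooth finite-dimensional neural mass is exact, for any $\alpha>0$ and any $\tau_a$.

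## I. Introduction

Next generation neural mass models describe an infinite heterogeneous population of quadratic integrate-and-fire (QIF) neurons through its firing rate and mean membrane potential [1]. The reduction is exact, but like the related Ott-Antonsen Ansatz [2] it requires each neuron to have a single state variable.

Spike-frequency adaptation (SFA) violates this requirement, since every neuron carries its own adaptation current. SFA is known to generate synchronized bursts in excitatory networks [3,4], and it has been included in neural masses by giving all neurons the same current [5–7]. In particular, Ferrara, Angulo-Garcia, Torcini and Olmi [7] distinguished the network with individual currents ($\mu$-SFA) from the one with a common current ($m$-SFA), and computed bifurcation diagrams for the latter. They concluded that SFA favours collective oscillations (COs) in excitatory populations and hinders them in inhibitory ones. In two coupled populations they found symmetry breaking at sufficiently strong cross-coupling. The two networks were expected to behave alike for narrow heterogeneity and slow adaptation.

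The closest later work is by Pietras, Clusella and Montbrió [8]. They obtained an exact neural mass with neuron-specific currents by replacing the spike train with a linear function of the input, a model termed quadratic SFA (QSFA). They showed that this enhances synchronization and suggested that the same holds for ordinary SFA. They left open the exact reduction of the spike-triggered model. Earlier, Nicola and Campbell [9] had retained one adaptation variable per value of the excitability, within a moment closure and a quasi-steady approximation.

In this paper we analyse the $\mu$-SFA network directly, with no closure. We linearize about the asynchronous state, as done in [3] for identical adapting neurons and in [10] for heterogeneous QIF neurons without adaptation. The main new ingredient is an estimate of the population response that holds uniformly over all growing perturbations. It yields sharp instability thresholds.

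Section II introduces the models and the characteristic equation. A single population is analysed in sub-section III.A and two coupled populations in III.B. Section IV shows that no exact neural mass exists, and Section V discusses the results and their limits. The longer derivations are in Appendices A–C.

## II. Model and Methods

### A. QIF neuron with SFA

With time measured in units of the membrane time constant, a neuron with constant input $I$ obeys

$$\dot V=V^2+I-A,\qquad \tau_a\dot A=-A+\alpha\sum_k\delta(t-t_k).\tag{1}$$

At the spike times $t_k$, $V$ is reset from $+\infty$ to $-\infty$ and $A$ increases by $b=\alpha/\tau_a$.

For $I\le0$ the neuron comes to rest. For $I>0$ it approaches a unique periodic orbit (Appendix A), which we label by its period $T=1/\nu$. Put

$$\kappa=bT^2,\qquad \varepsilon=\frac{T}{\tau_a},\qquad w(x)=\frac{e^{\varepsilon x}-1}{e^{\varepsilon}-1},\tag{2}$$

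and let $(E,\psi)$ be the ground state of

$$-\psi''+\kappa w\psi=E\psi,\qquad \psi(0)=\psi(1)=0,\qquad \int_0^1\psi^2dx=1.\tag{3}$$

The input that produces the rate $\nu$ is the increasing function

$$I(\nu)=\nu^2E+\frac{b}{e^\varepsilon-1},\qquad \pi^2\nu^2\le I(\nu)\le\pi^2\nu^2+\alpha\nu.\tag{4}$$

We write $\nu(I)$ for its inverse, with $\nu(I)=0$ for $I\le0$. We will also need

$$\rho=\frac{\psi'(1)^2}{\psi'(0)^2},\quad \sigma=\varepsilon-\ln\rho,\quad \beta=\frac{1-\rho}{e^\varepsilon-1},\quad \Phi(p)=p\int_0^1\psi^2e^{-px}dx.\tag{5}$$

For $\alpha>0$ one has $0<\rho<1$, and $e^{-\sigma}$ is the nontrivial Floquet multiplier of the orbit.

### B. Network model

The $\mu$-SFA network is

$$\dot V_i=V_i^2+\eta_i+Js-A_i,\qquad \tau_a\dot A_i=-A_i+\alpha\sum_k\delta(t-t^i_k),\qquad \tau_s\dot s=-s+r,\tag{6}$$

where $r$ is the population firing rate, $\tau_s>0$, and the number of neurons is infinite. The excitabilities $\eta_i$ have a continuously differentiable density with

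$$g>0,\qquad g+|g'|\le \frac{C}{1+\eta^2}.\tag{7}$$

This class contains every Gaussian, and every Lorentzian with median $\bar\eta$ and half-width $\Delta>0$. Throughout, $C$ denotes a positive constant that may change from line to line.

### C. Neural mass models

For Lorentzian $g$, replacing all $A_i$ by their average gives the $m$-SFA neural mass [7]:

$$\dot r=\frac\Delta\pi+2rv,\quad \dot v=v^2+\bar\eta-\pi^2r^2+Js-A,\quad \tau_s\dot s=-s+r,\quad \tau_a\dot A=-A+\alpha r.\tag{8}$$

We define the *susceptibility* $\chi(\lambda)$ as follows: a small common current $he^{\lambda t}$, applied with $s$ frozen, changes the rate by $\chi he^{\lambda t}$. At a fixed point $(r_0,v_0)$ of (8), where $v_0<0$, the susceptibility $\chi_m$ satisfies

$$\frac1{\chi_m}=\frac1{\chi_0}+\frac{\alpha}{1+\tau_a\lambda},\qquad \chi_0=\frac{2r_0}{(\lambda-2v_0)^2+4\pi^2r_0^2}.\tag{9}$$

For QSFA of strength $\alpha$, linearizing the equations of [8] gives $\chi_0(1+\tau_a\lambda)/(1+\alpha+\tau_a\lambda)$. In both models the fixed points do not depend on $\tau_a$.

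*Both susceptibilities remain bounded on $\operatorname{Re}\lambda>0$ as $\tau_a\to\infty$.* For QSFA the modulus is at most $|\chi_0|$. In (9), for small $|\lambda|$ both terms of $1/\chi_m$ have positive real part, and that of the first is bounded away from zero. For the remaining $\lambda$, $|1/\chi_0|\ge2v_0^2/r_0$ while the second term tends to zero uniformly.

### D. Linear Stability Analysis

#### 1. Stationary solutions for a single population

In an asynchronous state of (6), the active neurons are uniformly distributed in phase on their periodic orbits and the others are at rest. With $I_0=Jr_0$, the rate satisfies

$$r_0=R(I_0),\qquad R(I_0)=\int g(\eta)\,\nu(\eta+I_0)\,d\eta.\tag{10}$$

By (4), $R\le C+\sqrt{|I_0|}/\pi$. Hence solutions exist, and for bounded $J$ they are bounded uniformly in $\tau_a$. Put

$$G(\nu)=g(I(\nu)-I_0),\qquad g_0=g(-I_0),$$

so that $g_0$ is the density of neurons at the firing threshold. Since $0<R'=\int_0^\infty G\,d\nu\le C$, the state is unique for $J\le0$ and for small $J>0$.

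We linearize each neuron about its stationary motion and average over the population. A perturbation proportional to $e^{\lambda t}$, with $\operatorname{Re}\lambda>0$, exists exactly when

$$1+\tau_s\lambda=J\chi(\lambda),\tag{11}$$

where (Appendix A)

$$\chi(\lambda)=\int_0^\infty G(\nu)\,\Phi(p)\left[\frac1{1-e^{-p}}+\frac{\beta}{1-e^{-p-\sigma}}\right]d\nu,\qquad p=\frac\lambda\nu.\tag{12}$$

Equation (12) holds for all $\alpha\ge0$ and $\tau_a>0$. For $\alpha=0$ and Lorentzian $g$ it reduces to $\chi_0$.

We call a state *unstable* if (11) has a root with $\operatorname{Re}\lambda>0$, and *stable* otherwise. As in any noiseless population of oscillators, there is also a neutral continuous spectrum.

#### 2. Stationary solutions for two coupled populations

Consider two identical populations with self-coupling $J_s$ and cross-coupling $J_c$. A symmetric state solves (10) with $I_0=(J_s+J_c)r_0$. Following [7,11], we take the sum and the difference of the two perturbations. This gives

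$$1+\tau_s\lambda=(J_s\pm J_c)\chi(\lambda).\tag{13}$$

The upper sign governs longitudinal modes. The lower sign governs transverse modes, which break the symmetry.

## III. Results

The thresholds below follow from one estimate, proved in Appendix B. We write $\ln_+x=\max(\ln x,0)$.

**Result 1.** *Fix $\alpha>0$ and $g$, and let $I_0$ be bounded. For all large $\tau_a$,*

$$\chi(\lambda)=\frac{\alpha g_0}{2\pi^2}\,\ln_+\min\left(\frac1{|\lambda|},\ \tau_a|\lambda|\right)+O(1),\tag{14}$$

*with an error bounded uniformly in $\tau_a$ and on the whole half-plane $\operatorname{Re}\lambda>0$. As $\tau_a\to\infty$, $\chi$ converges locally uniformly to*

$$\chi_\infty(\lambda)=\int_0^\infty\frac{2\nu P(\nu)\,d\nu}{\lambda^2+4\pi^2\nu^2},\qquad P(\nu)=(2\pi^2\nu+\alpha)\,g(\pi^2\nu^2+\alpha\nu-I_0).\tag{15}$$

The logarithm has a simple interpretation. Slow adaptation makes the stationary $f$–$I$ curve linear near threshold [12], so the density of rates has a nonzero value $P(0)=\alpha g_0$. Inputs faster than the adaptation still meet the unadapted gain $1/(2\pi^2\nu)$ [13]. The product of these two factors is not integrable at $\nu=0$. In the neural masses the density of rates vanishes linearly at $\nu=0$, and the effect is absent.

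### A. Single population with SFA

#### 1. Excitatory population

**Result 2.** *Fix $\alpha,\tau_s,J_{\max}>0$ and $g$, and put $\Gamma=\alpha g(0)/(4\pi^2)$. There is a constant $C$ such that the following hold for all large $\tau_a$ and $0<J\le J_{\max}$.*

*(a) If $1/J>\Gamma\ln\tau_a+C$, the asynchronous state is unique and stable.*

*(b) If $1/J<\Gamma\ln\tau_a-C$, every asynchronous state is unstable.*

*(c) The infimum $J_*$ of the unstable couplings therefore satisfies*

$$J_*=\frac{4\pi^2}{\alpha\,g(0)\ln\tau_a}\left[1+O\!\left(\frac1{\ln\tau_a}\right)\right].\tag{16}$$

*At $J_*$ the unstable roots emerge from points $\pm i\omega$ with $C^{-1}\le\omega\sqrt{\tau_a}\le C$.*

Here $J_*$ is the critical coupling of the abstract; from now on $J_c$ denotes only the cross-coupling.

*Proof.* The leading term of (14) is largest at $|\lambda|=\tau_a^{-1/2}$, where it equals $\alpha g_0\ln\tau_a/(4\pi^2)$. If $J=O(1/\ln\tau_a)$, then $g_0=g(0)+O(J)$ and this maximum is $\Gamma\ln\tau_a+O(1)$.

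Under (a) we thus have $|J\chi|<1\le|1+\tau_s\lambda|$, so (11) has no root.

For (b), note that $\chi$ is real and bounded for real $\lambda>0$. By the intermediate value theorem it suffices to show $J\chi>1+\tau_s\lambda$ at $\lambda=\tau_a^{-1/2}$. Since $g_0$ is bounded below, this holds for $J\ge K/\ln\tau_a$ with a large constant $K$. For smaller $J$ we have $\chi\ge\Gamma\ln\tau_a-O(1)$, while $(1+\tau_s\lambda)/J\le\Gamma\ln\tau_a-C+o(1)$. The inequality follows if $C$ is large.

For (c), take couplings $J_n\to J_*$ with unstable roots $\lambda_n$. Then $|\chi(\lambda_n)|\ge1/J_n\ge\Gamma\ln\tau_a-O(1)$, and (14) confines $|\lambda_n|\sqrt{\tau_a}$ between two positive constants. If a limit point of $\lambda_n$ had positive real part, Hurwitz's theorem would give an unstable root for some $J<J_*$. Every limit point is therefore imaginary. ∎

Thus any fixed excitation destabilizes the network once the adaptation is slow enough, however narrow the heterogeneity. By sub-section II.C, both neural masses remain stable on an interval of couplings that does not shrink as $\tau_a\to\infty$. In dimensional units, the period at onset scales as the geometric mean of the membrane and adaptation time constants.

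#### 2. Inhibitory population

For $J<0$ every instability is oscillatory, because $\chi>0$ for real $\lambda>0$. Without adaptation, Devalle, Roxin and Montbrió [14] showed that a Lorentzian population has no such instability if $\Delta>\delta_c\bar\eta$, where

$$\delta_c=\tfrac15\sqrt{5-2\sqrt5}=0.1453\ldots$$

**Result 3.** *(a) If $\Delta>\delta_c\bar\eta$, the fixed point of the $m$-SFA neural mass is stable for all $J\le0$, $\alpha\ge0$, $\tau_a$ and $\tau_s$.*

*(b) The $\mu$-SFA network has no critical heterogeneity. Let $g$ be any Lorentzian, or any density satisfying (7) with finite mean. Fix $\tau_s,K>0$ and take $J=-K/R(-K)$, so that $I_0=-K$. For every sufficiently large $\alpha$, the asynchronous state has an oscillatory instability for all sufficiently large $\tau_a$.*

*Proof of (a).* Put $x=\pi r_0$, $y=-v_0$ and $k=|J|+\alpha$. The fixed point is unique and satisfies $\Delta=2xy$ and $\bar\eta=kr_0+x^2-y^2$. It is stable at $k=0$, so by continuity it suffices to exclude imaginary eigenvalues for $k>0$.

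By (9), an eigenvalue $i\omega$ requires

$$D\equiv(i\omega+2y)^2+4x^2=-2kr_0H,\qquad H=\frac1k\left[\frac{|J|}{1+i\omega\tau_s}+\frac{\alpha}{1+i\omega\tau_a}\right].$$

The number $H$ is a convex combination of points of the disc $|H|^2\le\operatorname{Re}H$. Hence $|D|^2\le2kr_0X$, where $X=-\operatorname{Re}D=\omega^2-4(x^2+y^2)$. Since $D\neq0$, we get $X>0$ and

$$2kr_0\ge X+16y^2+\frac{64y^2(x^2+y^2)}X\ge16y^2+16y\sqrt{x^2+y^2}.$$

With $y/x=\tan\vartheta$, this gives

$$\frac{\bar\eta}\Delta\ge\frac{1+8\sin\vartheta+6\sin^2\vartheta}{\sin2\vartheta}.$$

The derivative of the right side has the sign of $(2\sin\vartheta+1)(4\sin^2\vartheta+2\sin\vartheta-1)$. Its minimum is therefore at $\vartheta=\pi/10$ and equals $5\cot(\pi/5)=1/\delta_c$. This contradicts $\Delta>\delta_c\bar\eta$. ∎

*Proof of (b).* As $\tau_a\to\infty$, $R(-K)\to r_\infty=\int\nu P\,d\nu$. By (15),

$$J\chi\to-2K\int_0^\infty\frac{\nu P(\nu)/r_\infty}{\lambda^2+4\pi^2\nu^2}\,d\nu.$$

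We now let $\alpha\to\infty$ in the probability measure $\nu P\,d\nu/r_\infty=\nu\,g(I+K)\,dI/r_\infty$, where $I=\pi^2\nu^2+\alpha\nu$.

If $g$ has finite mean, we use $\alpha\nu\le I$ and $\alpha\nu\to I$ at fixed $I$. By dominated convergence the measure concentrates at $\nu=0$.

If $g$ is Lorentzian, we use $\alpha\nu=I[1+O(I/\alpha^2)]$ for $I\le\alpha^2$, and $\nu\le\sqrt I/\pi$ beyond. These give $\alpha r_\infty=(2\Delta/\pi)\ln\alpha+O(1)$. For any fixed $c>0$, the range $\nu\le c$ contributes $(\Delta/\pi)\ln\alpha+O(1)$ to this total. So half of the measure concentrates at zero and half escapes to infinity.

Thus (11) tends locally uniformly to $1+\tau_s\lambda=-K'/\lambda^2$, with $K'=2K$ or $K'=K$. The cubic $\tau_s\lambda^3+\lambda^2+K'$ has a single real root, which lies below $-1/\tau_s$. Its three roots sum to $-1/\tau_s$, so the complex pair has positive real part. Hurwitz's theorem, applied first in $\alpha$ and then in $\tau_a$, completes the proof. ∎

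Part (b) includes $\bar\eta<0$, where most neurons are silent. For $\Delta>\delta_c\bar\eta$, the unstable network becomes stable at the same $J$ if its adaptation is removed or averaged. Neuron-specific SFA can therefore *create* the oscillatory instability of an inhibitory population.

### B. Two coupled populations with SFA

**Result 4.** *Fix $\alpha,\tau_s>0$, $g$ and $J_s+J_c$, and put $j=J_s-J_c$. For large $\tau_a$, every symmetric asynchronous state has the following properties.*

*(a) As $j$ increases from zero, a transverse instability first appears at*

$$j_*=\frac{4\pi^2}{\alpha\,g_0\ln\tau_a}\left[1+O\!\left(\frac1{\ln\tau_a}\right)\right].\tag{17}$$

*It is an anti-phase oscillation with frequency of order $\tau_a^{-1/2}$. Every fixed $j>0$ is transversally unstable once $\tau_a$ is large enough.*

*(b) There is $j_0>0$, independent of $\tau_a$, such that no transverse instability occurs for $-j_0\le j\le0$.*

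*Proof.* The transverse equation (13) is (11) with $j$ in place of $J$, and $I_0$ does not depend on $j$. The proof of Result 2 therefore gives (a). For (b), Eq. (14) implies $\operatorname{Re}\chi\ge-C$. If $j_0<1/C$, then $\operatorname{Re}(j\chi)<1\le\operatorname{Re}(1+\tau_s\lambda)$. ∎

For inhibitory populations $j=|J_c|-|J_s|$. The boundary of symmetry breaking thus converges to the line $|J_c|=|J_s|$, whereas the neural masses require a finite excess of cross-inhibition.

## IV. Absence of an exact neural mass for spike-triggered adaptation

By a *neural mass* we mean a finite system $\dot{\mathbf x}=\mathbf f(\mathbf x,h)$, $r=\mathcal R(\mathbf x,h)$, driven by a common current $h$. We require it to be continuously differentiable near a fixed point that represents the asynchronous state. To be exact it must at least reproduce the linear response of the network.

**Result 5.** *(a) For Lorentzian $g$, any $\alpha>0$ and any $\tau_a,\tau_s,J$, the network (6) has no exact neural mass.*

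*(b) For any $g$ satisfying (7) and fixed $\alpha>0,\tau_s,J$, there are no exact neural masses of bounded dimension along a sequence $\tau_a\to\infty$.*

*Proof.* The linear response of a $d$-dimensional neural mass is a rational function of $\lambda$ of degree at most $d$. The response of the network is $\chi/[1-J\chi/(1+\tau_s\lambda)]$. Exactness would therefore make $\chi$ rational, of degree at most $d+1$.

For Lorentzian $g$, Appendix C shows that as $\lambda\to+\infty$,

$$\chi(\lambda)=\frac{2r_0}{\lambda^2}-\frac{4\Delta}{\pi\lambda^3}+\frac{24\,\alpha\Delta}{\pi^3}\,\frac{\ln\lambda}{\lambda^4}+O(\lambda^{-4}).\tag{18}$$

A rational function has no logarithmic term, which proves (a).

For (b), pass to a subsequence along which $I_0$ and the jointly normalized coefficients of numerator and denominator converge. Then $\chi_\infty$ is rational. But (14) gives $\chi_\infty=(\alpha g_0/2\pi^2)\ln(1/\lambda)+O(1)$ as $\lambda\to0^+$, a contradiction. ∎

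## V. Discussion

We have obtained the exact linear stability theory of the network that the neural mass of [7] approximates.

For excitatory coupling, the finding of [7] that SFA favours COs holds in a much stronger form: the threshold tends to zero, according to the sharp law (16). For inhibitory coupling, Result 3(a) extends the negative finding of [7] to all parameters, in the sense that averaged SFA never raises the critical heterogeneity. Result 3(b) shows that this limitation comes from the averaging.

These results establish the enhancement of collective oscillations anticipated in [8], at the level of linear instability. The vanishing threshold is absent from QSFA as well. Result 5 answers negatively the question of an exact reduction left open there.

The analysis has three limits:

- It concerns the linear stability of an infinite noiseless network. We have not determined the nonlinear states reached beyond the instabilities, nor their cross-frequency coupling.
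- The logarithmic law requires neurons at the firing threshold, $g_0>0$.
- Equations (11)–(13) and (18) hold for every $\tau_a$, but (14)–(17) are asymptotic and the convergence is slow. They do not contradict the agreement with network simulations reported in [7] at $\tau_a=10$. They show that making the adaptation slower does not make the averaging exact.

## Appendix A: Stationary firing and linear response

**Periodic orbit.** Let a spike occur at $t=0$, with $A(0^+)=a$, and put $V=-\dot u/u$. Then

$$\ddot u+(I-ae^{-t/\tau_a})u=0,\qquad u(0)=0.$$

The next spike is the first positive zero $T$ of $u$. For $I>0$ it is finite and at least $\pi/\sqrt I$. By the Wronskian identity, a small extra current $h(t)$ changes $T$ by $-\int_0^TZh\,dt$, where $Z=u^2/\dot u(T)^2$.

The derivative of $\dot u^2+(I-ae^{-t/\tau_a})u^2$ is $(a/\tau_a)e^{-t/\tau_a}u^2$. Integrating it over $[0,T]$ gives

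$$\frac a{\tau_a}\frac{\partial T}{\partial a}=\frac a{\tau_a}\int_0^TZe^{-t/\tau_a}dt=1-\rho,\qquad \rho=\frac{\dot u(0)^2}{\dot u(T)^2}.\tag{A1}$$

Hence $0<\rho<1$. With $q=e^{-T/\tau_a}$, the spike-to-spike map $a\mapsto b+aq$ has derivative $q\rho\le e^{-\pi/(\tau_a\sqrt I)}<1$. It is a contraction of $[b,\infty)$, and its fixed point satisfies $a=b/(1-q)$. Contraction arguments for related models appear in [15].

On this orbit $A(T-Tx)=b/(e^\varepsilon-1)+bw(x)$. So $\psi(x)\propto u(T-Tx)$ is the nodeless solution of (3), and conversely each ground state gives a periodic orbit. This proves the formulas for $I(\nu)$ and $\rho$ in (4) and (5).

Differentiating the fixed point condition in $I$ and using (A1), we find

$$\frac{d\nu}{dI}=\nu^2\bar Z\,\frac{1-q}{1-q\rho}>0,\qquad \bar Z=\int_0^TZ\,dt.\tag{A2}$$

Since $w$ is convex, $\int_0^1 w\cos2\pi x\,dx\ge0$. The trial function $\sqrt2\sin\pi x$ therefore gives

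$$\pi^2\le E\le\pi^2+\kappa\int_0^1w\,dx=\pi^2+\kappa\left(\frac1\varepsilon-\frac1{e^\varepsilon-1}\right)\le\pi^2+\min(\kappa,\alpha T).\tag{A3}$$

The bounds in (4) follow.

**Response.** We linearize the spike-to-spike map by means of $Z$, as in [16]. Under the input $he^{\lambda t}$, let the spike at $t_k$ be shifted by $\xi_k=\xi e^{\lambda t_k}$, and put $z=e^{-p}$ with $p=\lambda T$. The adaptation just after that spike changes by

$$a'_k=-\frac b{\tau_a}\sum_{n\ge0}q^n(\xi_k-\xi_{k-n})=-\frac a{\tau_a}\,\frac{q(1-z)}{1-qz}\,\xi_k.$$

The interval ending at $t_k$ changes by

$$\xi_k-\xi_{k-1}=-he^{\lambda t_k}\,\frac{\bar Z\,\Phi(p)}p+a'_{k-1}\frac{\partial T}{\partial a}.$$

With uniformly distributed phases, the rate changes by $-\nu\lambda\xi e^{\lambda t}$. Solving for $\xi$ with (A1), we obtain the response of the neurons with input $I$:

$$\chi_I=\nu^2\bar Z\,\Phi\,\frac{1-qz}{(1-z)(1-q\rho z)}=\frac{d\nu}{dI}\,\Phi\left[\frac1{1-z}+\frac\beta{1-q\rho z}\right].\tag{A4}$$

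Resting neurons emit no spikes under an infinitesimal input. Averaging (A4) over $g$ gives (12), and closing the synaptic loop gives (11). Perturbations that leave $s$ unchanged cannot grow, since the single-neuron multipliers are $1$ and $q\rho$.

## Appendix B: Susceptibility for slow adaptation

Here constants depend only on $\alpha$, $g$ and the bound on $|I_0|$. We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two such positive constants.

### 1. Bounds for a single neuron

Equation (3) gives $\|(\psi^2)'\|_1\le2\sqrt E$ and $\|(\psi^2)''\|_1\le4E$. Integrating by parts, and using $|e^{-p-\sigma}|\le\rho$, we get

$$|\Phi|\le\min\left(|p|,\,2\sqrt E,\,\frac{4E}{|p|}\right),\qquad \frac\beta{|1-e^{-p-\sigma}|}\le\frac\beta{1-\rho}\le\tau_a\nu.\tag{B1}$$

Next, $\partial_\varepsilon\ln w$ is a difference of two averages of a variable in $[0,1]$, so $|\partial_\varepsilon w|\le1$. For $\tau_a\ge1$ this gives $|T\partial_T(\kappa w)|\le(2+\varepsilon)\kappa\le C(1+T)^3$.

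Lavine's theorem [17] states that the two lowest Dirichlet eigenvalues for a convex potential on $[0,1]$ differ by at least $3\pi^2$. First-order perturbation theory, together with (4) and (7), then yields

$$\|T\partial_T\psi\|_2+|T\partial_TE|\le C(1+T)^3,$$

$$G\le C\min(1,T^4),\qquad |T\partial_TG|\le C\min(1,T^2)(1+T)^3.\tag{B2}$$

Sharper bounds hold for $T\le T_1=\sqrt{\kappa_0/b}$, where $\kappa_0$ is a small absolute constant. For large $\tau_a$ we have $\kappa,\varepsilon\le\kappa_0$ in this range. There $E$ and $\psi\in C^2[0,1]$ are analytic in $(\kappa,\varepsilon)$.

Multiplying (3) by $\psi'$ and integrating gives $\psi'(0)^2-\psi'(1)^2=\kappa\int w'\psi^2dx$. Hence

$$1-\rho=\frac{\kappa}{2\pi^2}\,n_1,\qquad \beta=\frac{\alpha T}{2\pi^2}\,n_2,\tag{B3}$$

where $n_{1,2}$ are analytic in $(\kappa,\varepsilon)$ and equal $1$ at the origin. Since $T\partial_T=2\kappa\partial_\kappa+\varepsilon\partial_\varepsilon$, for $T\le T_1$ and small $\kappa_0$ we have

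$$\sigma\asymp\kappa+\varepsilon,\qquad \sigma+|T\partial_T\sigma|+|T^2\partial_T^2\sigma|\le\tfrac12,\qquad |T\partial_TG|\le C.\tag{B4}$$

### 2. Resonances

The denominators in (12) nearly vanish when $\lambda$ approaches a harmonic $2\pi in\nu$ of a neuron's rate. The following bound controls them.

**Lemma.** *Let $\operatorname{Re}\lambda>0$ and $|\lambda|L\ge1$. Let $F\in C^1$ be supported in $[L,4L]$, with $|F|\le M$ and $|F'|\le MD|\lambda|$, where $D\ge1$. Let $\sigma(T)\ge0$ satisfy $|\sigma'|\le1/(2L)$ and $|\sigma''|\le1/L^2$ on this interval. Then*

$$\left|\int\frac{F\,dT}{1-e^{-\lambda T-\sigma}}\right|\le CMLD^{1/12}.$$

*Proof.* For $0\le t\le1$ and $|z|\le1$ we have $|1-tz|\ge\max(1-t,|1-z|/2)$. Put $\zeta=e^{-\lambda T-\sigma}$ and $B=|1-e^{-\lambda T}|^{-11/12}$. For $0\le t<1$ it follows that

$$|1-t\zeta|^{-1}\le2(1-t)^{-1/12}B.$$

Also $\int_L^{4L}B\,dT\le CL$. Indeed, $B$ is bounded if $\operatorname{Re}\lambda\ge|\lambda|/2$. Otherwise $|\operatorname{Im}\lambda|\ge1/(2L)$ and $|1-e^{-\lambda T}|\ge|\sin(T\operatorname{Im}\lambda/2)|$.

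Take $t=1-1/D$ and use the identity

$$\frac1{1-\zeta}=\frac1{1-t\zeta}+\frac{1}{\lambda+\sigma'}\frac{d\Lambda}{dT},\qquad \Lambda=-\int_t^1\frac{\zeta\,dt'}{1-t'\zeta}.$$

The first term contributes at most $CMLD^{1/12}$. In the second we integrate by parts. Since $|\lambda+\sigma'|\ge|\lambda|/2$, we have $|(F/(\lambda+\sigma'))'|\le6MD$. Together with $|\Lambda|\le CD^{-11/12}B$, this gives the same bound. ∎

### 3. Proof of Eq. (14)

Choose a smooth nonincreasing function $e_0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $e_1(x)=e_0(x/2)-e_0(x)$ and $L_n=2^n/|\lambda|$. Then

$$1=e_0(|p|)+\sum_{n\ge0}e_1(T/L_n),$$

and the $n$-th piece is supported in $[L_n,4L_n]$. We insert this partition in (12), with $|d\nu|=dT/T^2$.

*The first term of (12) is bounded.* For $|p|\le2$ we have $|\Phi/(1-e^{-p})|\le C$, and $\int G\,d\nu\le C$. For the $n$-th piece we apply the Lemma with $\sigma=0$, $L=L_n$ and $F=e_1G\Phi/T^2$. Here

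$$|d\Phi/dT|\le2|\lambda|\big(\sqrt E+\|T\partial_T\psi\|_2\big),\qquad 1/T\le|\lambda|.$$

By (A3), (B1) and (B2) we may take $M=C(1+L)^{-3/2}$ and $D=(1+L)^3$. The resulting bounds $CL_n(1+L_n)^{-5/4}$ have a sum bounded independently of $\lambda$.

*The second term of (12) splits into three parts.*

(i) For $T\ge T_1/4$, Eqs. (A3) and (B1) bound the modulus of the integrand by $C\tau_a\sqrt{\pi^2\nu^2+b}\le C\tau_a\sqrt b$. The corresponding range of $\nu$ has length $C\sqrt b$, so its contribution is at most $C\tau_ab=C\alpha$. This covers all pieces with $4L_n>T_1$, and the part $T>T_1$ of the piece $e_0$.

(ii) For pieces with $4L_n\le T_1$, take $F=e_1G\beta\Phi/T^2$. The formula $\Phi=p^{-1}\int(\psi^2)''e^{-px}dx$ gives $|\Phi|\le C/|p|$ and $|d\Phi/dT|\le C|\lambda|/|p|$. By (B3) and (B4), the Lemma applies with $M=C2^{-n}/L_n$ and $D=1$. These pieces sum to $O(1)$.

(iii) It remains to treat the piece $e_0$ for $T\le T_1$. There $|p|\le2$ and $|p+\sigma|\ge(|p|+\sigma)/\sqrt2$, so

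$$\frac\Phi{1-e^{-p-\sigma}}=\frac p{p+\sigma}+O(|p|).$$

The ranges $T\le1$ and $1\le|p|\le2$ contribute $O(1)$. For $T\ge1$, Eqs. (4) and (B3) give

$$G\beta\,|d\nu|=\frac\alpha{2\pi^2}\left[g_0+O(T^{-1}+\kappa+\varepsilon)\right]\frac{dT}T.$$

All the error terms have bounded integrals with respect to $dT/T$. With $T_2=\min(T_1,1/|\lambda|)$ we obtain

$$\chi=\frac{\alpha g_0}{2\pi^2}\int_{1\le T\le T_2}\frac p{p+\sigma}\,\frac{dT}T+O(1).$$

In this range $\sigma\asymp T^2/\tau_a$, so $\sigma/|p|\asymp T/T_3$ with $T_3=\tau_a|\lambda|$. Hence $p/(p+\sigma)$ is $1+O(T/T_3)$ for $T\le T_3$ and $O(T_3/T)$ for $T\ge T_3$. The integral therefore equals $\ln_+\min(T_2,T_3)+O(1)$.

Finally, $\min(1/|\lambda|,\tau_a|\lambda|)\le\sqrt{\tau_a}\asymp T_1$. So $T_1$ can be dropped from the minimum at a cost $O(1)$, which proves (14).

### 4. Proof of Eq. (15)

At fixed $T$, as $\tau_a\to\infty$,

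$$\sigma\to0,\qquad \beta\to\frac{\alpha T}{2\pi^2},\qquad I\to\pi^2\nu^2+\alpha\nu,\qquad \frac\Phi{1-e^{-p}}\to\frac{4\pi^2}{p^2+4\pi^2}.$$

For $\lambda$ in a compact subset of the half-plane, the integrand of (12) is at most $CG\le C/(1+\nu^4)$, with $C$ now depending on that subset. For $T\le1$ this follows from $|\Phi|\le|p|$ and (B3).

For $T\ge1$ the denominators are bounded away from zero, and $|\Phi|\le4E/|p|\le C$. Moreover $\beta|\Phi|\le C$: this follows from (B3) if $T\le T_1$, and from $\beta|\Phi|\le4(\pi^2\tau_a\nu^2+\alpha)/|\lambda|$ otherwise.

Dominated convergence and Vitali's theorem give (15). At any fixed $\tau_a$, the corresponding bounds show that $\chi$ is analytic in $\lambda$ and continuous in $I_0$.

## Appendix C: Susceptibility at large $\lambda$

All parameters are now fixed, and $\lambda\ge4\sqrt b$ is real. Put $y(t)=u(T-t)/|\dot u(T)|$ with $u>0$, so that (A4) reads

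$$\chi_I=\frac{1-qz}{1-q\rho z}\cdot\frac{\lambda\nu}{1-z}\int_0^Ty^2e^{-\lambda t}dt.$$

The function $y$ solves $\ddot y+Qy=0$, with $y(0)=0$, $\dot y(0)=1$ and $Q=\nu^2[E-\kappa w(t/T)]$. By (A3), $|Q-\pi^2\nu^2|\le b$.

We compare $y$ with $y_0=\sin(\pi\nu t)/(\pi\nu)$. Variation of constants, $|y_0|\le t$ and Gronwall's inequality give $|y^2-y_0^2|\le bt^4e^{2\sqrt b\,t}$. Since $\int_0^Tt^4e^{-\lambda t/2}dt\le C(1-z)/\lambda^5$, replacing $y$ by $y_0$ costs $O(\nu/\lambda^4)$.

Next, $1-\rho\le CT^2$, by (B3) for small $T$ and trivially otherwise. The first factor in $\chi_I$ thus differs from $1$ by at most $CT^2/(e^{\lambda T}-1)\le C/\lambda^2$. Uniformly in $\nu$,

$$\chi_I=\frac{2\nu}{\lambda^2+4\pi^2\nu^2}+O\!\left(\frac\nu{\lambda^4}\right)=\frac{2\nu-f(\nu)}{\lambda^2}+O\!\left(\frac\nu{\lambda^4}\right),\qquad f=\frac{8\pi^2\nu^3}{\lambda^2+4\pi^2\nu^2}.$$

Let $S(\nu)$ be the fraction of neurons that fire faster than $\nu$. Averaging over the population gives

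$$\chi=\frac{2r_0}{\lambda^2}-\frac1{\lambda^2}\int_0^\infty Sf'\,d\nu+O(\lambda^{-4}).\tag{C1}$$

As $\nu\to\infty$, Eqs. (4) and (A3) give $I=\pi^2\nu^2+\alpha\nu+O(1)$. For Lorentzian $g$ it follows that

$$S=\frac\Delta{\pi^3\nu^2}-\frac{\alpha\Delta}{\pi^5\nu^3}+O(\nu^{-4}).$$

Because $0\le f'\le24\pi^2\nu^2/(\lambda^2+4\pi^2\nu^2)$, the range $\nu\le1$ and the remainder in $S$ each contribute $O(\lambda^{-2})$ to the integral. For $\nu\le\lambda$ we have $f'=24\pi^2\nu^2/\lambda^2+O(\nu^4/\lambda^4)$. The two remaining integrals are

$$\int_0^\infty\frac{f'}{\nu^2}\,d\nu=\frac{4\pi^2}\lambda,\qquad \int_1^\infty\frac{f'}{\nu^3}\,d\nu=\frac{24\pi^2\ln\lambda}{\lambda^2}+O(\lambda^{-2}).$$

Substituting them in (C1) yields (18).
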